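# Perfect (Anti-)co-BRST Symmetries in 2D Non-Abelian Theory: Classification of the Admissible Gauges

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine which covariant gauges of the two (1+1)-dimensional (2D) non-Abelian 1-form gauge theory without matter admit co-BRST and anti-co-BRST symmetries. We allow arbitrary local nonlinear terms in both the gauge-fixing fermion and the transformations, and we prove that the two symmetries can coexist only when the gauge parameter vanishes. For the standard class of covariant quadratic gauges we obtain necessary and sufficient conditions for each symmetry. The Landau gauge alone has both, and the Curci-Ferrari (CF) gauge has neither. In the CF gauge, we reduce the known tower of six Lie-algebra-valued CF-type restrictions to two colour-singlet conditions. We then construct a single Lagrangian density, with singlet compensators that leave the Feynman graphs of the original fields unchanged, which respects all four nilpotent symmetries. The complete Hodge algebra holds without equations of motion or imposed restrictions.

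PACS numbers: 11.15.-q, 11.30.Pb, 11.30.-j

*Keywords:* 2D non-Abelian theory; (anti-)BRST symmetries; (anti-)co-BRST symmetries; Curci-Ferrari type restrictions; no-go theorem; Hodge algebra

## 1 Introduction

A gauge-fixed Yang-Mills theory retains its gauge invariance in the form of the nilpotent Becchi-Rouet-Stora-Tyutin (BRST) symmetry [1]. A two-parameter family of covariant gauges also has an anti-BRST symmetry [2, 3]. The auxiliary fields of the two symmetries are related by the Curci-Ferrari (CF) condition.

Two further nilpotent symmetries can occur in two dimensions. Del Cima, Landsteiner and Schweda [4] found a pseudoscalar pair in the topological BF model in the Landau gauge. Malik [5] found the co-BRST symmetry of 2D Yang-Mills theory in the Feynman gauge and related it to the co-exterior derivative.

The work closest to ours is that of Srinivas, Kumar, Kureel and Malik [6] on the coupled Lagrangian densities of the CF gauge. With Lie-algebra-valued fermionic multipliers, they obtained two Lagrangian densities, each with *three* perfect fermionic symmetries (a symmetry is called perfect if it needs no restriction on the fields). The fourth symmetry required CF-type restrictions, and the full algebra required the equations of motion as well. They proposed looking for a Lagrangian density in which all four symmetries are perfect. Later papers derived the restrictions from superfields and from conserved charges [7–9], but kept the same transformations and the same restrictions. These works leave open whether better transformations, or a better gauge, could remove the difficulty.

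The purpose of the present paper is to settle this question. Our central result concerns any local gauge-fixing fermion with the usual quadratic part $\bar C\cdot(\partial_\mu A^\mu+\frac{\xi}{2}B)$. For $\xi\neq0$, no local nonlinear modification of the gauge or of the transformations can make co-BRST and anti-co-BRST both perfect. Among the covariant quadratic gauges, we find exactly which ones admit each symmetry. In that class, the Landau gauge of [4] is the only one with both.

We also improve the constructive results of [6–9] in three ways. First, we correct the (anti-)co-BRST transformations so that they preserve the CF condition, after which the whole algebra closes off-shell. Second, we replace the six Lie-algebra-valued restrictions by two singlet conditions. Finally, we give the Lagrangian density with four perfect symmetries sought in [6], for all values of the gauge parameters. Like those of [6], it contains additional fields, and our central result shows that this is unavoidable.

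The paper is arranged as follows. Sec. 2 fixes the notation. Sec. 3 contains the corrected transformations and the invariant Lagrangian density. The classification is stated and proved in Sec. 4. We derive the off-shell algebra in Sec. 5 and conclude in Sec. 6.

## 2 Preliminaries: (anti-)BRST symmetries

We use the flat metric $(+1,-1)$ with $\varepsilon_{01}=1$, so that $\varepsilon_{\mu\nu}\varepsilon^{\nu\lambda}=\delta_\mu^\lambda$. The gauge algebra is any compact non-Abelian Lie algebra, with totally antisymmetric structure constants $f_{abc}$. We write $X\cdot Y=X^aY^a$ and $(X\times Y)^a=f_{abc}X^bY^c$. For fields of Grassmann parities $|X|$ and $|Y|$,

$$
X\cdot Y=(-1)^{|X||Y|}Y\cdot X,\qquad X\times Y=-(-1)^{|X||Y|}Y\times X,\qquad X\cdot(Y\times Z)=(X\times Y)\cdot Z. \tag{1}
$$

We set $D_\mu=\partial_\mu+A_\mu\times$ and $E=\partial_0A_1-\partial_1A_0+A_0\times A_1$, so that $\delta E=-\varepsilon^{\mu\nu}D_\mu\delta A_\nu$. All transformations are graded derivations that act from the left and commute with $\partial_\mu$. The sign $\simeq$ denotes equality up to a total derivative.

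To compare with [6], multiply the cross product of that paper by $i$, and its $\bar C$, $s_{ab}$ and $s_d$ by $-i$. Our arguments are algebraic and hold for complex coefficients.

The independent fields are the bosons $A_\mu,{\cal B},B$ and the fermions $C,\bar C$. We solve the CF condition by *defining*

$$
\bar B=-B-C\times\bar C. \tag{2}
$$

The gauges of [3] are then described by

$$
\begin{aligned}
{\cal L}_{\alpha,\bar\alpha}&={\cal L}_0+\frac{\alpha}{2}\,B\cdot B+\frac{\bar\alpha}{2}\,\bar B\cdot\bar B,\\
{\cal L}_0&={\cal B}\cdot E-U({\cal B})+B\cdot\partial_\mu A^\mu+\partial_\mu\bar C\cdot D^\mu C.
\end{aligned} \tag{3}
$$

Here $U=\frac{\kappa}{2}{\cal B}\cdot{\cal B}+O({\cal B}^3)$ is any invariant polynomial. Yang-Mills theory has $U=\frac12{\cal B}\cdot{\cal B}$ and the BF model has $U=0$. The (anti-)BRST transformations are

$$
\begin{aligned}
&s_bA_\mu=D_\mu C,\quad s_bC=-\tfrac12C\times C,\quad s_b\bar C=B,\\
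&s_b{\cal B}={\cal B}\times C,\quad s_bB=0,\quad s_b\bar B=\bar B\times C,\\[2pt]
&s_{ab}A_\mu=D_\mu\bar C,\quad s_{ab}\bar C=-\tfrac12\bar C\times\bar C,\quad s_{ab}C=\bar B,\\
&s_{ab}{\cal B}={\cal B}\times\bar C,\quad s_{ab}\bar B=0,\quad s_{ab}B=B\times\bar C.
\end{aligned} \tag{4}
$$

They are compatible with (2) and obey $s_b^2=s_{ab}^2=\{s_b,s_{ab}\}=0$ identically [2, 3].

Half of our computations follow from the other half by the Faddeev-Popov conjugation $\tau$ (see [10]). This is the automorphism that fixes $A_\mu$ and ${\cal B}$ and acts on the other fields by

$$
\tau C=\bar C,\qquad \tau\bar C=-C,\qquad \tau B=-\bar B,\qquad \tau\bar B=-B. \tag{5}
$$

From (1)–(4) we find

$$
\tau s_b\tau^{-1}=s_{ab},\qquad \tau s_{ab}\tau^{-1}=-s_b,\qquad \tau{\cal L}_{\alpha,\bar\alpha}={\cal L}_{\bar\alpha,\alpha}+\partial_\mu\big[A^\mu\cdot(C\times\bar C)\big]. \tag{6}
$$

Since $s_b{\cal L}_{\alpha,\bar\alpha}=\partial_\mu(B\cdot D^\mu C)$, it follows that $s_{ab}{\cal L}_{\alpha,\bar\alpha}\simeq0$ too.

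Two remarks complete this section. First, the family (3) covers both readings of the coupled Lagrangian densities ${\cal L}_B$ and ${\cal L}_{\bar B}$ of [6]. If the CF condition is imposed, both equal ${\cal L}_{1,1}$ up to a total derivative. If $B$ and $\bar B$ are kept independent, one of them decouples in each density, leaving ${\cal L}_{1,0}$ and ${\cal L}_{0,1}$, respectively.

Second, we have $s_b(\bar C\cdot\bar B)=-\bar B\cdot\bar B$. Hence ${\cal L}_{\alpha,\bar\alpha}\simeq{\cal L}_\Psi$, where

$$
{\cal L}_\Psi={\cal B}\cdot E-U({\cal B})+s_b\Psi \tag{7}
$$

and the gauge-fixing fermion is

$$
\Psi=\bar C\cdot\Big(\partial_\mu A^\mu+\frac{\alpha+\bar\alpha}{2}\,B\Big)+\frac{\bar\alpha}{2}\,\bar C\cdot(\bar C\times C). \tag{8}
$$

## 3 Nilpotent (anti-)co-BRST symmetries: a single Lagrangian density

We define the (anti-)co-BRST transformations by

$$
\begin{aligned}
&s_dA_\mu=-\varepsilon_{\mu\nu}\partial^\nu\bar C,\quad s_dC=-{\cal B},\quad s_d\bar B={\cal B}\times\bar C,\quad s_d[\bar C,{\cal B},B]=0,\\
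&s_{ad}A_\mu=-\varepsilon_{\mu\nu}\partial^\nu C,\quad s_{ad}\bar C={\cal B},\quad s_{ad}B=-{\cal B}\times C,\quad s_{ad}[C,{\cal B},\bar B]=0.
\end{aligned} \tag{9}
$$

In [6–9], $s_d\bar B$ and $s_{ad}B$ are set to zero. The values in (9) are the ones forced by (2). By inspection,

$$
\tau s_d\tau^{-1}=-s_{ad},\qquad \tau s_{ad}\tau^{-1}=s_d. \tag{10}
$$

The Lagrangian densities (3) transform as

$$
\begin{aligned}
s_d{\cal L}_{\alpha,\bar\alpha}&\simeq\bar\alpha\,\bar R,&\qquad \bar R&=\bar B\cdot({\cal B}\times\bar C),\\
s_{ad}{\cal L}_{\alpha,\bar\alpha}&\simeq-\alpha\,R,&\qquad R&=B\cdot({\cal B}\times C).
\end{aligned} \tag{11}
$$

To verify this, note that $s_d(\partial_\mu A^\mu)=0$ and

$$
\begin{aligned}
s_d({\cal B}\cdot E)&={\cal B}\cdot D_\mu\partial^\mu\bar C,\\
s_d(\partial_\mu\bar C\cdot D^\mu C)&=\partial_\mu\bar C\cdot D^\mu{\cal B}+\varepsilon^{\mu\nu}(\partial_\mu\bar C\times\partial_\nu\bar C)\cdot C.
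\end{aligned}
$$

The last term vanishes because the cross product of two fermions is symmetric. Thus $s_d{\cal L}_0=\partial_\mu({\cal B}\cdot\partial^\mu\bar C)$, and the term $\frac{\bar\alpha}{2}\bar B\cdot\bar B$ supplies $\bar\alpha\bar R$. The second line of (11) follows from (6), (10) and $\tau\bar R=R$.

The two singlets are invariant under *all four* transformations:

$$
s_rR=s_r\bar R=0\qquad(r=b,ab,d,ad). \tag{12}
$$

Because of $\tau$, it suffices to treat $\bar R$. We have $s_d\bar R=({\cal B}\times\bar C)\cdot({\cal B}\times\bar C)=0$ and $s_{ad}\bar R=\bar B\cdot({\cal B}\times{\cal B})=0$. Next, $\bar R=s_{ab}(\bar B\cdot{\cal B})$ gives $s_{ab}\bar R=0$. Inside a singlet, $s_b$ may be replaced by $\nabla=s_b+C\times$, which satisfies

$$
\nabla{\cal B}=0,\qquad \nabla\bar B=0,\qquad \nabla\bar C=-\bar B. \tag{13}
$$

Therefore $s_b\bar R=-\bar B\cdot({\cal B}\times\bar B)=0$.

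The two conditions $R=\bar R=0$ are thus enough for all four symmetries, and they generate no further conditions. The tower of [6, 7] requires instead the vanishing of

$$
{\cal B}\times C,\quad{\cal B}\times B,\quad B\times C,\qquad{\cal B}\times\bar C,\quad{\cal B}\times\bar B,\quad\bar B\times\bar C.
$$

These are the pairwise cross products of the factors in $R$ and $\bar R$. Any one of the first three restrictions already implies $R=0$, and any one of the last three implies $\bar R=0$.

Even the two singlet conditions can be removed. We introduce fermionic *singlet* fields $\lambda,\sigma$ of ghost number $+1$ and $\bar\lambda,\bar\sigma$ of ghost number $-1$, and set

$$
\widehat{\cal L}={\cal L}_{\alpha,\bar\alpha}+\alpha\,\bar\lambda R-\bar\alpha\,\lambda\bar R+\partial_\mu\bar\sigma\,\partial^\mu\lambda+\partial_\mu\sigma\,\partial^\mu\bar\lambda. \tag{14}
$$

The only nonzero variations of the new fields are

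$$
s_d\lambda=1,\qquad s_{ad}\bar\lambda=1. \tag{15}
$$

By (12), the new terms vary into $-\bar\alpha\bar R$ under $s_d$, into $\alpha R$ under $s_{ad}$, and into zero under $s_b$ and $s_{ab}$. Together with (11), this gives

$$
s_r\widehat{\cal L}\simeq0\qquad(r=b,ab,d,ad) \tag{16}
$$

for all $\alpha$ and $\bar\alpha$, with no restriction on any field.

The new fields do not constrain the old ones. The equations obtained by varying $\lambda$ and $\bar\lambda$ are inhomogeneous wave equations for $\bar\sigma$ and $\sigma$. Hence every solution of (3) extends to a solution of (14) with $\lambda=\bar\lambda=0$. In perturbation theory, $\lambda$ and $\bar\lambda$ contract only with $\bar\sigma$ and $\sigma$, which occur in no vertex. The new vertices therefore cannot appear in a graph whose external legs are original fields. By contrast, the multipliers of [6] impose ${\cal B}\times C=0$ or ${\cal B}\times\bar C=0$ as equations of motion.

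The price is that (15) is inhomogeneous. It is an instance of the familiar Stueckelberg or Goldstino device (cf. [11]), so it realizes $s_d$ and $s_{ad}$ as spontaneously broken symmetries. Sec. 4 determines when the original fields suffice.

We close this section by tracing the origin of $\bar R$ to an identity that holds in *every* gauge. For any local $\Psi$, define $N^\mu$ and $N$ by $\delta\Psi\simeq\delta A_\mu\cdot N^\mu+\delta C\cdot N$, for variations of $A_\mu$ and $C$. Let $P({\cal B})$ be an invariant polynomial with gradient $G$ and Hessian $H$, and put

$$
s_PA_\mu=\varepsilon_{\mu\nu}HN^\nu,\qquad s_PC=-G,\qquad s_P[\bar C,{\cal B},B]=0. \tag{17}
$$

In antifield language, (17) comes from the descendant of $P({\cal B})$ with ghost number $-2$. Such descendants are known from topological sigma models and from local BRST cohomology [12, 13]. The identity is

$$
s_P{\cal L}_\Psi\simeq s_b\big(G\cdot N-\tfrac12Y\big),\qquad Y=\varepsilon_{\mu\nu}(HN^\nu)\cdot N^\mu. \tag{18}
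$$

To prove it, we use the invariance of $P$, which gives ${\cal B}\times G=0$, $\nabla G=0$, $D_\mu G=HD_\mu{\cal B}$ and $\nabla(HN^\mu)=H\nabla N^\mu$. The operator $w=\{s_b,s_P\}$ then annihilates $C,\bar C,{\cal B},B$, while $wA_\mu=-D_\mu G+\varepsilon_{\mu\nu}H\nabla N^\nu$. Consequently,

$$
s_P({\cal B}\cdot E)\simeq D_\mu G\cdot N^\mu,\qquad w\Psi\simeq-D_\mu G\cdot N^\mu+\tfrac12s_bY,\qquad s_P\Psi\simeq Y-G\cdot N.
$$

Substitution in $s_P{\cal L}_\Psi=s_P({\cal B}\cdot E)+w\Psi-s_bs_P\Psi$ gives (18).

For the fermion (8) and $P=\frac12{\cal B}\cdot{\cal B}$, we have $s_P=s_d$, $Y\simeq0$ and $N=\frac{\bar\alpha}{2}\bar C\times\bar C$. The breaking term $\bar R=\frac12s_b[{\cal B}\cdot(\bar C\times\bar C)]$ is therefore BRST-exact, and it arises only because $\Psi$ depends on $C$. In the axial gauges $\Psi=\bar C\cdot(n^\mu A_\mu+\frac\xi2B)$, both $N$ and $Y$ vanish. There, every invariant polynomial gives a perfect symmetry $s_P$.

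## 4 Admissible gauges: necessary and sufficient conditions

Eq. (11) shows only that the particular transformations (9) fail in certain gauges. We now allow all local alternatives on the original fields $A_\mu,{\cal B},B,C,\bar C$. A *local* expression is a formal series in the fields whose term of each degree is a polynomial, with constant coefficients, in the fields and finitely many of their derivatives.

Consider (7) with

$$
\Psi=\bar C\cdot\Big(\partial_\mu A^\mu+\frac\xi2B\Big)+t_{abc}\,\bar C^aA^b_\mu A^{c\mu}+r_{abc}\,\bar C^a\bar C^bC^c+\Psi'. \tag{19}
$$

The constants $t_{abc}=t_{acb}$ and $r_{abc}=-r_{bac}$ are arbitrary. The remainder $\Psi'$ collects all other local terms of ghost number $-1$ and degree at least three. These are the cubic terms containing a derivative, $B$ or ${\cal B}$, the terms $\bar CA_\mu A_\nu$ that are traceless in $\mu,\nu$, and all terms of higher degree. No Lorentz, parity or colour invariance is assumed for $\Psi'$. We call the gauges with $\Psi'=0$ *covariant quadratic gauges*.

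The nonzero linear parts of $s_b$, $s_d$ and $s_{ad}$ are

$$
\begin{aligned}
s_b^0A_\mu&=\partial_\mu C,&\quad s_b^0\bar C&=B,\\
s_d^0A_\mu&=-\varepsilon_{\mu\nu}\partial^\nu\bar C,&\quad s_d^0C&=-{\cal B},\\
s_{ad}^0A_\mu&=-\varepsilon_{\mu\nu}\partial^\nu C,&\quad s_{ad}^0\bar C&={\cal B}.
\end{aligned} \tag{20}
$$

By a *co-BRST symmetry* we mean any local odd derivation $\delta=s_d^0+\delta_1+\delta_2+\cdots$ with $\delta{\cal L}_\Psi\simeq0$, where $\delta_n$ raises the degree in the fields by $n$. An *anti-co-BRST symmetry* is defined in the same way with $s^0_{ad}$. We do not require nilpotency or any other algebraic relation.

> **Classification.**
>
> (i) If ${\cal L}_\Psi$ has a co-BRST symmetry, then $t_{abc}=0$ and $r_{abc}=0$.
>
> (ii) If ${\cal L}_\Psi$ has an anti-co-BRST symmetry, then $t_{abc}=0$ and $r_{abc}=\frac{\xi}{2}f_{abc}$.
>
> (iii) For covariant quadratic gauges, each of these conditions is also sufficient.
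>
> In particular, whatever $\Psi'$ may be, the two symmetries can coexist only if $\xi=0$ and $t=r=0$.

Statement (iii) follows from (8) and (11), because the two gauges in question are ${\cal L}_{\xi,0}$ and ${\cal L}_{0,\xi}$. We prove (i) and (ii) in three steps. The strategy of testing the cubic vertex on the free equations is the standard one of deformation theory [14].

**Step 1: reduction to the free theory.** Up to total derivatives, the quadratic and cubic parts of ${\cal L}_\Psi$ are

$$
\begin{aligned}
{\cal L}^{(2)}&={\cal B}\cdot(\partial_0A_1-\partial_1A_0)-\frac\kappa2{\cal B}\cdot{\cal B}+B\cdot\partial_\mu A^\mu+\frac\xi2B\cdot B+\partial_\mu\bar C\cdot\partial^\mu C,\\
{\cal L}^{(3)}&=V-U^{(3)}+s_b^0\Psi^{(3)},\qquad V={\cal B}\cdot(A_0\times A_1)+\partial_\mu\bar C\cdot(A^\mu\times C).
\end{aligned} \tag{21}
$$

With $\partial_\pm=\partial_0\pm\partial_1$ and $A_\pm=A_0\pm A_1$, the free equations read

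$$
\begin{aligned}
&\partial_+A_-=-\xi B-\kappa{\cal B},\qquad \partial_-A_+=-\xi B+\kappa{\cal B},\\
&\partial_\mp(B\pm{\cal B})=0,\qquad \partial_+\partial_-C=\partial_+\partial_-\bar C=0.
\end{aligned} \tag{22}
$$

For a cubic local expression $X$, we write $X\approx0$ if there is a cubic local current $K^\mu$ with $X=\partial_\mu K^\mu$ on all solutions of (22).

Let $s^0$ stand for $s_d^0$ or $s_{ad}^0$. The cubic part of $\delta{\cal L}_\Psi\simeq0$ is $s^0{\cal L}^{(3)}+\delta_1{\cal L}^{(2)}\simeq0$. Any variation of ${\cal L}^{(2)}$ is a total derivative on the solutions of (22). Hence

$$
s^0{\cal L}^{(3)}\approx0. \tag{23}
$$

The solutions of (22) are mapped to solutions by each of the following operations:

- dilatations, with dimension 0 for $A_\mu,C,\bar C$ and dimension 1 for $B,{\cal B},\partial_\mu$;
- Lorentz boosts;
- the parity $x^1\to-x^1$, $A_1\to-A_1$, ${\cal B}\to-{\cal B}$;
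- independent rescalings of $C$ and $\bar C$.

A relation $X\approx0$ therefore holds separately for each component of definite dimension, boost weight, parity and numbers of $C$ and $\bar C$. Its current may be replaced by the corresponding component.

All three operators in (20) raise the dimension by one and commute with boosts. The operator $s_b^0$ is parity-even, while $s^0$ is parity-odd. We take the boost-invariant, parity-odd component of (23) of dimension two. The vertex $V$ contributes to it, whereas $U^{(3)}$, which has dimension three, does not. From $\Psi^{(3)}$, only the boost-invariant, parity-even terms of dimension zero contribute. These are exactly the $t$ and $r$ terms of (19). Thus $\Psi'$ drops out, and

$$
s^0V+s^0\Big[t_{abc}\big(B^aA^b_\mu A^{c\mu}-2\bar C^aA^b_\mu\partial^\mu C^c\big)+2r_{abc}B^a\bar C^bC^c\Big]\approx0. \tag{24}
$$

For quadratic $U$ we have ${\cal L}_{\xi,0}={\cal L}^{(2)}+V$. The cubic part of (11) for this Lagrangian density gives

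$$
s_d^0V\approx0,\qquad s_{ad}^0V\approx-\xi f_{abc}B^a{\cal B}^bC^c. \tag{25}
$$

**Step 2: the terms with three ghost fields.** Put $\chi=\bar C$ in case (i) and $\chi=C$ in case (ii). In view of (25), the part of (24) with three ghost fields is

$$
W=2t_{abc}\,\varepsilon^{\mu\nu}\,\bar C^a\,\partial_\mu\chi^b\,\partial_\nu C^c\approx0. \tag{26}
$$

Its current is an axial vector that is cubic in $Z=(C,\bar C)$ and contains exactly one derivative. It must therefore have the form $K^\mu=\varepsilon^{\mu\nu}k_i(Z)\,\partial_\nu Z^i$.

Both $W$ and $\partial_\mu K^\mu$ then depend only on $Z$ and its first derivatives. At a given point, these take arbitrary values on the solutions of (22). Hence $W=\partial_\mu K^\mu$ holds identically, and all Euler-Lagrange derivatives of $W$ vanish.

We vary with respect to $C^c$ in case (i) and with respect to $\bar C^a$ in case (ii). This gives, respectively,

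$$
t_{abc}\,\varepsilon^{\mu\nu}\partial_\mu\bar C^a\partial_\nu\bar C^b=0,\qquad t_{abc}\,\varepsilon^{\mu\nu}\partial_\mu C^b\partial_\nu C^c=0. \tag{27}
$$

For a fermion, the expressions $\varepsilon^{\mu\nu}\partial_\mu\chi^a\partial_\nu\chi^b$ are symmetric in $a,b$ and otherwise linearly independent. The second equation therefore gives $t=0$. The first gives $t_{abc}=-t_{bac}$. A tensor that is antisymmetric in its first two indices and symmetric in its last two vanishes, so $t=0$ in this case too.

**Step 3: the terms with one ghost field.** With $t=0$, Eqs. (24) and (25) become

$$
\text{(i)}\quad 2r_{abc}\,B^a\bar C^b{\cal B}^c\approx0,\qquad\qquad \text{(ii)}\quad(2r_{abc}-\xi f_{abc})\,B^a{\cal B}^bC^c\approx0. \tag{28}
$$

Let $M$ denote the pair $(B,{\cal B})$. It remains to show the following: *if $q$ is quadratic in $M$, linear in $\chi$ and free of derivatives, then $q\approx0$ implies $q=0$.*

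Suppose that $q=\partial_+K_-+\partial_-K_+$ on the solutions of (22). We may take $K_\pm$ to have dimension one, the boost weight of $A_\pm$, two bosonic factors and one factor $\chi$. We use (22) to replace $\partial_+A_-$ and $\partial_-A_+$ by linear functions of $M$. The most general current is then

$$
\begin{aligned}
K_-&=k_1(M,A_-,\chi)+k_2(A_-,A_-,\partial_+\chi)+k_3(A_+,A_-,\partial_-\chi)+k_4(A_+,\partial_-A_-,\chi),\\
K_+&=l_1(M,A_+,\chi)+l_2(A_+,A_+,\partial_-\chi)+l_3(A_+,A_-,\partial_+\chi)+l_4(\partial_+A_+,A_-,\chi).
\end{aligned} \tag{29}
$$

Here $k_i$ and $l_i$ are arbitrary constant trilinear forms, with $k_2$ and $l_2$ symmetric in their first two arguments.

Let $\Theta=l_4(A_+,A_-,\chi)$. The replacement $K_\pm\to K_\pm\mp\partial_\pm\Theta$ does not change the divergence, and it preserves the form (29) on solutions. We may therefore assume $l_4=0$.

Now consider the solutions in which $M$ is constant, $A_\pm$ are affine functions of $x^\pm=(x^0\pm x^1)/2$, and $\chi$ is a quadratic polynomial in $x^+$ plus a quadratic polynomial in $x^-$. For these, (22) fixes only $\partial_+A_-$ and $\partial_-A_+$. The values at the origin of

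$$
M,\quad A_\pm,\quad \partial_+A_+,\quad \partial_-A_-,\quad \chi,\quad \partial_\pm\chi,\quad \partial_\pm^2\chi
$$

are arbitrary and independent. For $M=0$, the relation $q=\partial_+K_-+\partial_-K_+$ reads

$$
\begin{aligned}
0={}&k_2(A_-,A_-,\partial_+^2\chi)+l_2(A_+,A_+,\partial_-^2\chi)+k_3(\partial_+A_+,A_-,\partial_-\chi)\\
&+k_4(\partial_+A_+,\partial_-A_-,\chi)+(k_4+l_3)(A_+,\partial_-A_-,\partial_+\chi).
\end{aligned} \tag{30}
$$

The five terms involve five independent ghost variables, so each vanishes separately. This gives $k_2=l_2=k_3=k_4=l_3=0$. For arbitrary constant $M$, we are left with

$$
q=k_1(M,\partial_+A_-,\chi)+l_1(M,\partial_-A_+,\chi)+k_1(M,A_-,\partial_+\chi)+l_1(M,A_+,\partial_-\chi). \tag{31}
$$

Since $q$ contains no $\partial_\pm\chi$, the last two terms give $k_1=l_1=0$. Hence $q=0$.

Applied to (28), this yields $r=0$ in case (i) and $2r=\xi f$ in case (ii). As $f\neq0$, both can hold only if $\xi=0$. The proof is complete.

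We add three remarks. First, the family (3) has $\xi=\alpha+\bar\alpha$, $t=0$ and $2r=\bar\alpha f$. The classification then gives the following table, where "no" excludes every local completion of (20).

| Gauge | Parameters | co-BRST | anti-co-BRST |
|---|---|---|---|
| Landau | $\alpha=\bar\alpha=0$ | yes | yes |
| Linear, including Feynman | $\alpha\neq0,\ \bar\alpha=0$ | yes | no |
| Conjugate linear | $\alpha=0,\ \bar\alpha\neq0$ | no | yes |
| All others, including CF | $\alpha\bar\alpha\neq0$ | no | no |

Second, the table agrees with the co-BRST invariance of ${\cal L}_B$ found in [6]. That invariance treats $\bar B$ as independent and does not preserve the CF condition, so it belongs to the second row.

Finally, a gauge with $t\neq0$, such as the maximal Abelian gauge, has neither symmetry even when $\xi=0$.

## 5 Symmetry operators: off-shell Hodge algebra

Let $s_g$ multiply each field by its ghost number. Let $s_w$ be the bosonic derivation with

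$$
s_wA_\mu=-D_\mu{\cal B}-\varepsilon_{\mu\nu}\big(\partial^\nu B+\partial^\nu\bar C\times C\big) \tag{32}
$$

that annihilates all other fields. The operators (4), (9) and (15) satisfy, identically on all the fields of (14),

$$
\begin{aligned}
&s_b^2=s_{ab}^2=s_d^2=s_{ad}^2=0,\\
&\{s_b,s_{ab}\}=\{s_d,s_{ad}\}=\{s_d,s_{ab}\}=\{s_b,s_{ad}\}=0,\\
&\{s_b,s_d\}=s_w=-\{s_{ab},s_{ad}\},\qquad [s_w,s_r]=0\quad(r=b,ab,d,ad,g),\\
&[s_g,s_b]=s_b,\quad[s_g,s_{ad}]=s_{ad},\quad[s_g,s_d]=-s_d,\quad[s_g,s_{ab}]=-s_{ab}.
\end{aligned} \tag{33}
$$

Graded commutators of derivations are derivations, so it is enough to check (33) on the independent fields. The relations with $s_g$ count ghost number, and those involving only $s_b$ and $s_{ab}$ were recalled in Sec. 2. Any product of two fermionic operators annihilates the compensators. The nilpotency of $s_d$ is immediate from (9).

The next table lists the two terms of $\{s_d,s\}\Phi=s_d(s\Phi)+s(s_d\Phi)$, in that order.

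| $\Phi$ | $s=s_{ad}$ | $s=s_{ab}$ | $s=s_b$ |
|---|---|---|---|
| $A_\mu$ | $\varepsilon_{\mu\nu}\partial^\nu{\cal B},\ \ -\varepsilon_{\mu\nu}\partial^\nu{\cal B}$ | $-\varepsilon_{\mu\nu}\partial^\nu\bar C\times\bar C,\ \ \varepsilon_{\mu\nu}\partial^\nu\bar C\times\bar C$ | $-D_\mu{\cal B}-\varepsilon_{\mu\nu}\partial^\nu\bar C\times C,\ \ -\varepsilon_{\mu\nu}\partial^\nu B$ |
| $C$ | $0,\ 0$ | ${\cal B}\times\bar C,\ \ -{\cal B}\times\bar C$ | ${\cal B}\times C,\ \ -{\cal B}\times C$ |
| $\bar C$ | $0,\ 0$ | $0,\ 0$ | $0,\ 0$ |
| ${\cal B}$ | $0,\ 0$ | $0,\ 0$ | $-{\cal B}\times{\cal B},\ \ 0$ |
| $B$ | ${\cal B}\times{\cal B},\ \ 0$ | $0,\ 0$ | $0,\ 0$ |

Since ${\cal B}\times{\cal B}=0$, we obtain $\{s_d,s_{ad}\}=\{s_d,s_{ab}\}=0$ and $\{s_d,s_b\}=s_w$. The cancellation in $\{s_d,s_{ab}\}C$ uses the new term $s_d\bar B={\cal B}\times\bar C$.

Conjugation by $\tau$ now gives $s_{ad}^2=0$, $\{s_b,s_{ad}\}=0$ and $\tau s_w\tau^{-1}=-\{s_{ab},s_{ad}\}$. Moreover,

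$$
\tau\big(\partial^\nu B+\partial^\nu\bar C\times C\big)=\partial^\nu(B+C\times\bar C)-\partial^\nu C\times\bar C=\partial^\nu B+\partial^\nu\bar C\times C,
$$

so that $\tau s_w\tau^{-1}=s_w$. Lastly, the anticommutator of two nilpotent operators commutes with each of them. The two expressions for $s_w$ therefore show that it commutes with all four fermionic operators. This proves (33).

The de Rham operators obey $d^2=\delta^2=0$, $\{d,\delta\}=\Delta$ and $[\Delta,d]=[\Delta,\delta]=0$. The two-to-one correspondence

$$
(s_b,\,s_{ad})\longrightarrow d,\qquad (s_d,\,-s_{ab})\longrightarrow\delta,\qquad s_w\longrightarrow\Delta \tag{34}
$$

needed both the equations of motion and the CF-type restrictions in [6, 8]. Here it holds off-shell. All six operators are perfect symmetries of (14) for every $\alpha$ and $\bar\alpha$, and of ${\cal L}_0$ without any additional field. As observed in [5], $s_w$ becomes trivial on-shell: the right-hand side of (32) equals $\varepsilon_{\mu\nu}\,\delta S/\delta A_\nu$, where $S$ is the action.

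## 6 Conclusions

We have shown that the CF-type restrictions of the 2D non-Abelian theory reflect an obstruction that no local change of the transformations can remove. It appears already in the cubic vertex. For $\xi\neq0$, the co-BRST and anti-co-BRST symmetries demand different three-ghost terms in the gauge-fixing fermion, so no local nonlinear modification of the gauge helps either. Among the covariant quadratic gauges, co-BRST selects the linear gauges and anti-co-BRST selects their conjugates. The two families meet only in the Landau gauge. For an Abelian algebra they coincide, which explains why no such difficulty arises there.

Within the family (3), the obstruction consists of the two invariant singlets $R$ and $\bar R$. They replace the tower of restrictions, and compensating them gives the single Lagrangian density (14), with four perfect nilpotent symmetries and the off-shell algebra (33).

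Our no-go result concerns the classical gauge-fixed action, its original fields, and local transformations without explicit coordinate dependence. We have not studied the renormalized Ward identities. It also remains open whether additional fields can realize all four symmetries for $\xi\neq0$ without either constraining the original fields or transforming inhomogeneously.
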